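\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Values of syzygies and outer projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective variety whose ideal is generated by quadrics and has a linear resolution for $m$ steps (property $N_{2,m}$). We view its syzygies as twisted differential forms and compute the span of their values at points on secant planes of $X$. We deduce that linear syzygies survive outer projection. If $m\ge 2p+2c+1$ and the tangent spaces at $p+2c+1$ general points are independent, then the projection of $X$ from a general $\PP^{c-1}$ satisfies $N_{2,p}$. The bound on $m$ does not depend on the dimension of $X$. For the projection from a point on a secant plane of small dimension we find the first nonlinear syzygy and show that it determines the plane.
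\end{abstract}

\maketitle

\section{Introduction}

Since the work of Green \cite{Green} and of Green and Lazarsfeld \cite{GL}, a basic question about a projective variety $X\subset\PP^r$ has been for how many steps its minimal free resolution is linear. One says that $X$ satisfies $N_{2,m}$ if its ideal is generated by quadrics and the next $m-1$ matrices of the resolution have linear entries. For complete linear series there are strong theorems of this kind, among them those of Ein and Lazarsfeld \cite{EL} on adjoint series, of Pareschi \cite{Pareschi} on abelian varieties and of Voisin \cite{VoisinEven}, \cite{VoisinOdd} on general canonical curves.

A single linear $p$-th syzygy $s$ is a twisted $(p-1)$-form on $\PP^r$ vanishing on $X$. Its coefficients generate the syzygy ideal $I(s)$ and cut out the syzygy variety $\Syz(s)$ \cite{Ehbauer}. Eisenbud and Popescu \cite{EP} asked when one syzygy of a determinantal variety recovers the ideal. Von Bothmer \cite{Bothmer} proved that a nonzero last syzygy of a $1$-generic determinantal variety does not vanish at any point $v\notin X$. For an arbitrary variety this suggests two questions:
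\begin{enumerate}
\item Which values do the syzygies of $X$ take at a point $v\notin X$?
\item What do these values say about the position of $v$?
\end{enumerate}
Both are closely tied to the equations of the projection of $X$ from $v$.

For inner projections, where $v$ is a smooth point of $X$, Han and Kwak \cite{HanKwak} showed that $N_{2,m}$ turns into $N_{2,m-1}$. For outer projections the general theorems of Alzati and Russo \cite{AR}, Kwak and Park \cite{KP}, Choi, Kwak and Park \cite{CKP} and Ahn and Kwak \cite{AK} give higher normality and equations of degree at most three. They do not say when the cubics are superfluous. To our knowledge quadratic generation has been established only for particular varieties, such as curves of large degree \cite{Park}, \cite{LeePark}, elliptic normal curves \cite{HanPark}, the cubic Veronese surface \cite{CC} and, very recently, general canonical curves \cite{Li}.

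In this note we prove a theorem for varieties of any dimension. Suppose that $X$ satisfies $N_{2,2p+2c+1}$ and that its tangent spaces at $p+2c+1$ general points are linearly independent. Then {\sl the projection of $X$ from a general $\PP^{c-1}$ is an embedding, and its image satisfies $N_{2,p}$} (Theorem \ref{general}). Each of the theorems on complete series quoted above thus yields a theorem on incomplete ones. For $c=1$ the conclusion cannot be improved to $N_{2,p+1}$.

The proof answers the two questions for points on secant planes. Let $v$ be a combination, with nonzero coefficients, of $\ell\ge3$ smooth points with independent tangent spaces, and let $X$ satisfy $N_{2,2\ell-2}$. Then the $p$-th syzygies take all possible values at $v$ for $p<\ell$. The values of the $\ell$-th syzygies form a hyperplane, whose equation is the Pl\"ucker vector of the secant plane (Theorem \ref{values}). Accordingly the projection from $v$ satisfies $N_{2,\ell-3}$ and has exactly one nonlinear syzygy in the next step. The relation between this step and the rank of $v$ was studied for curves in \cite{Park}, \cite{LeePark} and \cite{HanPark}. We close with a short argument showing that one general syzygy recovers the whole ideal once the resolution is linear for long enough.

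Our method does not reach all centers: it says nothing about special points of large rank. Nor is it optimal for every variety. For a general canonical curve and $p=c=1$ it needs genus at least $13$, whereas Li \cite{Li} needs only genus at least $8$. We also do not address the conjecture of \cite{EP}, which concerns all last syzygies.

Section \ref{sec:values} collects what we need on Koszul cycles and their values at points of $X$. Section \ref{sec:secant} treats secant planes and contains the theorems.

\section{Syzygies and their Values}\label{sec:values}

We work over $\CC$. Let $V$ be the space of linear forms on $\PP^r$ and $S=\Sym V$. Let $X\subset\PP^r$ be a nondegenerate irreducible variety of dimension $n\ge1$, with coordinate ring $R=S/I_X$. We do not assume that $X$ is smooth or linearly normal. Points are represented by fixed vectors $v\in V^*$. We write $V_v\subset V$ for the space of forms vanishing at $v$, and $\iota_v$ for contraction with $v$ on $\Lambda^\bullet V$.

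For a subspace $W\subset V$ and a graded $\Sym W$-module $B$, let $K_{p,q}(B,W)$ be the homology of the Koszul complex
\[
\Lambda^{p+1}W\otimes B_{q-1}\xrightarrow{\ \partial\ }\Lambda^pW\otimes B_q\xrightarrow{\ \partial\ }\Lambda^{p-1}W\otimes B_{q+1}.
\]
It equals $\Tor_p^{\Sym W}(B,\CC)_{p+q}$, see \cite{Green}.

\begin{defn}
$X$ satisfies {\sl property $N_{2,m}$} if $K_{p,q}(R,V)=0$ for all $p\le m$ and $q\ge2$.
\end{defn}

\begin{defn}
A {\sl cycle} of $X$ is an element $z\in\Lambda^pV\otimes V$ with $\partial z=0$ in $\Lambda^{p-1}V\otimes R_2$. Computing $\partial z$ over $S$ instead gives the associated {\sl linear $p$-th syzygy}
\[
s=\partial z\in\Lambda^{p-1}V\otimes (I_X)_2 .
\]
These syzygies form a vector space $F_p\cong K_{p,1}(R,V)$. The {\sl values} $z(v)$ and $s(v)$ at a point $v$ are obtained by evaluating the second tensor factor.
\end{defn}

The two values are related by
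\begin{equation}\label{value}
s(v)=\iota_v\bigl(z(v)\bigr)\in\Lambda^{p-1}V_v .
\end{equation}
The space $\Lambda^{p-1}V_v$ is the fiber at $v$ of $\Omega^{p-1}_{\PP^r}(p+1)$, of which $s$ is a section. In particular
\begin{equation}\label{onX}
\iota_x\bigl(z(x)\bigr)=0\qquad\text{for } x\in X .
\end{equation}
Contraction of the first factor anticommutes with $\partial$, so $\iota_vz$ is again a cycle.

For $W=V_v$ and a form $w$ with $w(v)=1$, the sequence $0\to\Lambda^pW\to\Lambda^pV\to\Lambda^{p-1}W\to0$ induces the standard long exact sequence
\begin{equation}\label{les}
K_{p+1,q}(R,V)\to K_{p,q}(R,W)\xrightarrow{\ w\ }K_{p,q+1}(R,W)\to K_{p,q+1}(R,V).
\end{equation}
The same holds with any subspace of $V$ in place of $V$. A first consequence is well known, see \cite{KP} and \cite{AK}.

\begin{prop}\label{module}
Suppose $X$ satisfies $N_{2,m}$, and let $W\subset V$ be a subspace of codimension $c$ without base points on $X$. Then $K_{p,q}(R,W)=0$ for $p\le m-c$ and $q\ge2$.
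\end{prop}

\begin{proof}
Let $c=1$. For $p\le m-1$ and $q\ge2$ the map $w$ in \eqref{les} is injective. Since $R$ is finite over $\Sym W$, we have $K_{p,q}(R,W)=0$ for large $q$, hence for all $q\ge2$. For $c>1$ repeat this along a flag from $V$ to $W$.
\end{proof}

For a smooth point $x\in X$ let $T_x\subset V^*$ be the tangent space to the cone over $X$, and let $N_x\subset V_x$ be the space of linear forms vanishing on $T_x$. All the cycles we need come from the next statement, which is implicit in \cite{HanKwak}.

\begin{prop}\label{local}
Suppose $X$ satisfies $N_{2,m}$, let $x\in X$ be a smooth point and let $p\le m$. For every $\beta\in\Lambda^pN_x$ there is a cycle $z\in\Lambda^pV_x\otimes V$ with $z(x)=\beta$.
\end{prop}

\begin{proof}
Put $W=V_x$ and choose $w$ with $w(x)=1$. The case $p=0$ is trivial, so let $p\ge1$. Then $I_X$ is generated by quadrics, and every $\nu\in N_x$ is the differential at $x$ of a quadric
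\[
w\nu+\sum a_ib_i\in I_X,\qquad a_i,b_i\in W .
\]
Thus $z_\nu=\nu\otimes w+\sum a_i\otimes b_i$ is a cycle with value $\nu$ at $x$.

The Koszul complex $\Lambda^\bullet W\otimes R$ is a differential graded algebra. Hence $z_{\nu_1}\cdots z_{\nu_p}\in\Lambda^pW\otimes R_p$ is closed, and its value at $x$ is $\nu_1\wedge\dots\wedge\nu_p$. By \eqref{les} the map
\[
w^{p-1}\colon K_{p,1}(R,W)\to K_{p,p}(R,W)
\]
is surjective. So this product differs from some $w^{p-1}z$ by a boundary. Boundaries vanish at $x$, and therefore $z(x)=\nu_1\wedge\dots\wedge\nu_p$.
\end{proof}

We write $\pi_xX$ for the closure of the image of $X$ under projection from $x$. Its coordinate ring is the subring of $R$ generated by $V_x$, so its cycles are cycles of $X$. We include a proof of the following theorem from \cite{HanKwak}.

\begin{prop}[Han, Kwak]\label{inner}
If $X$ satisfies $N_{2,m}$ with $m\ge1$ and $x\in X$ is a smooth point, then $\pi_xX$ satisfies $N_{2,m-1}$.
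\end{prop}

\begin{proof}
Keep $W$ and $w$ as above and put $e=\dim N_x$. Let $R'$ be the coordinate ring of $\pi_xX$, and filter the $\Sym W$-module $B=R/R'$ by the submodules $B^{(a)}$ generated by $w,\dots,w^a$. Since $wN_x\subset R'$, there is a surjection
\[
\bigl(\Sym W/(N_x)\bigr)(-a)\to B^{(a)}/B^{(a-1)} .
\]
It is injective, because $\Sym W/(N_x)$ is the associated graded ring of $\sO_{X,x}$. The module on the left has $K_{p,a}=\Lambda^pN_x$ and no other Koszul homology. Hence $\dim K_{p,q}(B,W)\le\binom ep$ for $q\ge1$.

For $q\ge1$, evaluation at $x$ factors as
\[
K_{p,q}(R,W)\xrightarrow{\ \varphi_{p,q}\ }K_{p,q}(B,W)\to\Lambda^pW .
\]
If $p\le m$, the image of this composition contains $\Lambda^pN_x$, as one sees by multiplying the cycles of Proposition \ref{local} by $w^{q-1}$. So $\varphi_{p,q}$ is surjective and its target has dimension $\binom ep$.

If $p\le m-1$ and $q\ge2$, the map $w$ in \eqref{les} is bijective. Then $K_{p,q}(R,W)$ equals the direct limit over $q$, which is $\Tor_p^{\sO_{\PP^r,x}}(\sO_{X,x},\CC)$ and has dimension $\binom ep$. So $\varphi_{p,q}$ is injective and $\varphi_{p+1,q-1}$ is surjective. The long exact sequence of $0\to R'\to R\to B\to0$ now gives $K_{p,q}(R',W)=0$.
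\end{proof}

To iterate this we must know that the other points stay smooth.

\begin{lem}\label{smooth}
Suppose $X$ satisfies $N_{2,2}$. Let $x,y\in X$ with $x$ smooth and $y\notin T_x$. Then $\pi_yX$ is smooth of dimension $n$ at the image of $x$, and the space of linear forms vanishing on its tangent space there is $N_x\cap V_y$.
\end{lem}

\begin{proof}
Choose $\mu\in N_x$ with $\mu(y)=1$ and let $\nu\in N_x\cap V_y$. Proposition \ref{local} gives a cycle $z\in\Lambda^2V_x\otimes V$ with $z(x)=\mu\wedge\nu$. By \eqref{onX} the cycle $\iota_yz$ vanishes at $y$, so it lies in $(V_x\cap V_y)\otimes V_y$. Its value at $x$ is $\nu$. Therefore $\partial(\iota_yz)$ is a quadric containing $\pi_yX$ whose differential at the image of $x$ is $\nu$.

It follows that the Zariski tangent space of $\pi_yX$ is contained in the projection of the tangent space of $X$ at $x$. On the other hand $\dim\pi_yX=n$, because $\pi_y|_X$ is an immersion at $x$.
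\end{proof}

\section{Secant Planes and Projections}\label{sec:secant}

\begin{defn}
Smooth points $x_1,\dots,x_\ell$ of $X$ are {\sl tangentially independent} if the sum $T_{x_1}+\dots+T_{x_\ell}\subset V^*$ is direct.
\end{defn}

\begin{rem}\label{terracini}
Let $\Sec^\ell X$ be the closure of the union of the spans of $\ell$ points of $X$. By Terracini's lemma, $\ell$ general points are tangentially independent if and only if $\dim\Sec^\ell X=\ell(n+1)-1$. For a curve this holds whenever $2\ell\le r+1$.

If every subscheme of $X$ of length at most $2\ell$ imposes independent conditions on $V$, that is, if the embedding is $(2\ell-1)$-very ample, then any $\ell$ distinct smooth points are tangentially independent. Indeed a relation among their tangent spaces involves at most one tangent direction at each point.
\end{rem}

Fix tangentially independent points $x_1,\dots,x_\ell$. Choose a complement to $x_j$ in each $T_{x_j}$, and a complement to $\bigoplus T_{x_j}$ in $V^*$. The dual decomposition is
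\[
V=E\oplus U,\qquad E=\langle e_1,\dots,e_\ell\rangle,\qquad U=U_0\oplus U_1\oplus\dots\oplus U_\ell .
\]
Here $e_j(x_k)=\delta_{jk}$, the space $U$ consists of the forms vanishing at all $x_j$, and
\[
N_{x_j}=\langle e_k: k\ne j\rangle\oplus\bigoplus_{k\ne j}U_k .
\]
We say that the elements of $\Lambda^aE\otimes\Lambda^bU\subset\Lambda^{a+b}V$ have {\sl weight} $a$. The weight of a tensor is the weight of its first factor. For $A\subset\{1,\dots,\ell\}$ let $e_A$ be the wedge product of the $e_k$ with $k\in A$.

\begin{prop}\label{key}
Suppose $X$ satisfies $N_{2,m}$. Let $A\neq\emptyset$, let $j\notin A$ and let $\beta\in\Lambda^b(U\cap N_{x_j})$, where $b+\ell-1\le m$. Then there is a cycle of $X$ whose image in $\Lambda^{|A|+b}V\otimes V/U$ is
\[
e_A\wedge\beta\otimes e_j+(\text{terms of weight less than }|A|).
\]
\end{prop}

\begin{proof}
Project $X$ successively from the $\ell-1-|A|$ points $x_k$ with $k\notin A\cup\{j\}$. By Proposition \ref{inner} each step costs at most one linear step of the resolution. Since
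\[
m-(\ell-1-|A|)\ge|A|+b\ge1,
\]
Lemma \ref{smooth} applies at every step and shows that the remaining points stay smooth and tangentially independent. We arrive at a variety $X'$ satisfying $N_{2,|A|+b}$, whose space of linear forms is
\[
V'=U\oplus\langle e_k:k\in A\cup\{j\}\rangle .
\]
The forms vanishing on its tangent space at $x_j$ are $V'\cap N_{x_j}$.

Proposition \ref{local}, applied to $X'$, gives a cycle
\[
z\in\Lambda^{|A|+b}\bigl(U\oplus\langle e_k:k\in A\rangle\bigr)\otimes V'
\qquad\text{with}\qquad z(x_j)=e_A\wedge\beta .
\]
Modulo $U$ in the second factor it equals
\[
z(x_j)\otimes e_j+\sum_{k\in A}z(x_k)\otimes e_k .
\]
By \eqref{onX} the value $z(x_k)$ does not involve $e_k$. For $k\in A$ all its terms therefore have weight less than $|A|$.
\end{proof}

We now turn to outer projections. A {\sl center} is a subspace $L\subset V^*$ of dimension $c\ge1$. Let $W\subset V$ be the space of forms vanishing on $L$, and let $\pi_L$ be the projection defined by $W$. Let $Z_i(W)$ be the space of cycles lying in $\Lambda^iW\otimes V$, and consider the natural map
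\[
\rho_i\colon Z_i(W)\to\Lambda^iW\otimes V/W .
\]

\begin{lem}\label{cokernel}
Suppose $X$ satisfies $N_{2,m}$, the center $L$ contains no point of $X$, $c\le m$, and $\rho_1$ is surjective. Then $\pi_L$ embeds $X$. If $R'$ is the coordinate ring of $\pi_LX$, then for $p\le m-c$
\[
K_{p,2}(R',W)\cong\coker\rho_{p+1}\qquad\text{and}\qquad K_{p,q}(R',W)=0\ \text{ for } q\ge3 .
\]
\end{lem}

\begin{proof}
By Proposition \ref{module} the $\Sym W$-module $R$ is generated in degrees $0$ and $1$. The surjectivity of $\rho_1$ says that $W\cdot V\subset R'_2$. Hence $R/R'=V/W$ is concentrated in degree $1$, and $\pi_L$ is an embedding. The only Koszul homology of $R/R'$ is $K_{i,1}=\Lambda^iW\otimes V/W$. The claim follows from the exact sequence
\[
K_{p+1,q-1}(R,W)\to K_{p+1,q-1}(R/R',W)\to K_{p,q}(R',W)\to K_{p,q}(R,W),
\]
whose last term vanishes for $q\ge2$ by Proposition \ref{module}.
\end{proof}

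\begin{defn}
A center $L\subset\langle x_1,\dots,x_\ell\rangle$ is {\sl uniform} if any $c$ of the forms $e_1,\dots,e_\ell$ restrict to a basis of $L^*=V/W$.
\end{defn}

A general $c$-dimensional subspace of $\langle x_1,\dots,x_\ell\rangle$ is uniform. A point $\sum\lambda_jx_j$ is uniform if and only if all $\lambda_j$ are nonzero.

The choice of basis in the next proof is modelled on the treatment of finite sets in linearly general position by Green and Lazarsfeld \cite{GL}.

\begin{prop}\label{surjective}
Suppose $X$ satisfies $N_{2,m}$ and $L\subset\langle x_1,\dots,x_\ell\rangle$ is uniform. If $i+2c\le\ell$ and $i+\ell-1\le m$, then $\rho_i$ is surjective. More precisely, let $\iota_L$ be the composition of the contractions with a basis of $L$. Then $\rho_i$ is already surjective on the cycles $\iota_Lz$, where $z\in\Lambda^{i+c}V\otimes V$ is a cycle.
\end{prop}

\begin{proof}
We have $W=E'\oplus U$ with $E'=E\cap W$. By uniformity no nonzero element of $E'$ vanishes at $\ell-c$ of the points. So $E'$ has a basis $f_1,\dots,f_{\ell-c}$ dual to $x_1,\dots,x_{\ell-c}$. The weight $a$ part of $\Lambda^iW$ is spanned by the products
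\[
f_C\wedge\beta,\qquad C\subset\{1,\dots,\ell-c\},\quad |C|=a,
\]
where $\beta$ is a wedge product of $b=i-a$ forms, each lying in one of the $U_k$. We show by induction on $a$ that $f_C\wedge\beta\otimes V/W$ lies in the image.

Call an index $j\in\{1,\dots,\ell-c\}$ {\sl free} if $j\notin C$ and no factor of $\beta$ lies in $U_j$. There are at least $\ell-c-i\ge c$ free indices. By uniformity the corresponding $e_j$ span $V/W$. It therefore suffices to reach $f_C\wedge\beta\otimes e_j$ for free $j$.

Choose a set $B$ of $c$ indices different from $j$ and put $\omega=e_B\wedge f_C$. All factors of $\omega$ lie in $E$ and vanish at $x_j$. So $\omega$ is a linear combination of products $e_A$ with $|A|=a+c$ and $j\notin A$. Moreover $\beta\in\Lambda^b(U\cap N_{x_j})$. Proposition \ref{key} gives a cycle $z$ with
\[
z\equiv\omega\wedge\beta\otimes e_j+(\text{terms of weight less than }a+c)
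\]
modulo $U$ in the second factor.

The cycle $\iota_Lz$ lies in $Z_i(W)$. Since $L$ annihilates $U$, the operator $\iota_L$ lowers weights by exactly $c$. Since $L$ also annihilates the $f_k$, we get
\[
\rho_i(\iota_Lz)=\iota_L(e_B)\cdot f_C\wedge\beta\otimes e_j+(\text{terms of weight less than }a).
\]
The scalar $\iota_L(e_B)$ is nonzero by uniformity. The remaining terms are zero if $a=0$, and lie in the image by induction otherwise.
\end{proof}

\begin{thm}\label{secantcenter}
Let $p\ge0$, $c\ge1$ and $\ell\ge p+2c+1$, and suppose $X$ satisfies $N_{2,p+\ell}$. Let $L$ be a uniform center of dimension $c$ in the span of $\ell$ tangentially independent points. Then $\pi_L$ embeds $X$, and $\pi_LX$ satisfies $N_{2,p}$.
\end{thm}

\begin{proof}
Proposition \ref{key} with $A=\{k\}$ and $b=0$ gives a quadric in $I_X$ that restricts to $e_je_k$ on the span of the points. So this span meets $X$ only in $x_1,\dots,x_\ell$. None of these lies in $L$, since $L$ is uniform and $\ell>c$. By Proposition \ref{surjective} the maps $\rho_1,\dots,\rho_{p+1}$ are surjective, and Lemma \ref{cokernel} applies.
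\end{proof}

This gives our main result.

\begin{thm}\label{general}
Let $p\ge0$ and $c\ge1$. Let $X\subset\PP^r$ be a nondegenerate variety satisfying $N_{2,2p+2c+1}$, and suppose that $p+2c+1$ general points of $X$ are tangentially independent. Then the projection from a general $\PP^{c-1}$ embeds $X$ in $\PP^{r-c}$, and the image satisfies $N_{2,p}$.
\end{thm}

\begin{proof}
Let $G$ be the open subset of the Grassmannian consisting of the $c$-dimensional centers that contain no point of $X$. For $L\in G$ and $1\le i\le p+1$ the complex
\[
0\to Z_i(W)\to\Lambda^iW\otimes R_1\to\Lambda^{i-1}W\otimes R_2\to\dots\to R_{i+1}\to0
\]
is exact by Proposition \ref{module}. So the spaces $Z_i(W)$ have constant dimension and form a vector bundle on $G$, and the surjectivity of $\rho_i$ is an open condition. By the proof of Theorem \ref{secantcenter} with $\ell=p+2c+1$, there is a center in $G$ for which $\rho_1,\dots,\rho_{p+1}$ are all surjective. The same then holds for a general center, and we conclude by Lemma \ref{cokernel}.
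\end{proof}

\begin{cor}
In each of the following cases the projection from a general $\PP^{c-1}$ is an embedding whose image satisfies $N_{2,p}$:
\begin{enumerate}
\item a smooth projective variety of dimension $n$ embedded by $|K_X+dA|$, with $A$ very ample and $d\ge n+2p+4c+2$;
\item an abelian variety embedded by $|dA|$, with $A$ ample and $d\ge2p+4c+3$;
\item the $d$-th Veronese embedding of $\PP^n$, with $d\ge2p+4c+1$;
\item a general canonical curve of genus $g\ge4p+4c+5$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1) the embedding satisfies $N_{2,d-n-1}$ by \cite{EL}. It is $(d-n-1)$-very ample because $K_X+(n+1)A$ is globally generated. Case (3) is a special case of (1). In case (2) the embedding satisfies $N_{2,d-3}$ by \cite{Pareschi} and is $(d-2)$-very ample by \cite{BS}. A general canonical curve satisfies $N_{2,m}$ for $g\ge2m+3$ by \cite{VoisinEven} and \cite{VoisinOdd}. In all cases Remark \ref{terracini} gives tangential independence.
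\end{proof}

When the center is a point we can go one step further and answer the questions of the introduction.

\begin{thm}\label{values}
Suppose $X$ satisfies $N_{2,m}$. Let $x_1,\dots,x_\ell$ be tangentially independent, $\ell\ge2$, and let $v=\sum\lambda_jx_j$ with all $\lambda_j\ne0$. For $p\ge1$ with $p+\ell-2\le m$ consider the space of values
\[
F_p(v)=\{s(v):s\in F_p\}\subset\Lambda^{p-1}V_v .
\]
\begin{enumerate}
\item If $p<\ell$, then $F_p(v)=\Lambda^{p-1}V_v$.
\item If $p=\ell$, then $F_p(v)$ is the hyperplane of all $(\ell-1)$-forms at $v$ that vanish on the secant plane $\langle x_1,\dots,x_\ell\rangle$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $L=\CC v$ and identify $V/W$ with $\CC$ by evaluation at $v$. By \eqref{value} we have $\rho_{p-1}(\iota_vz)=s(v)$ for $s=\partial z$. So (1) is Proposition \ref{surjective} with $c=1$ and $i=p-1$.

For (2) note that $\dim E'=\ell-1$. The hyperplane in question is the sum $H$ of the parts of $\Lambda^{\ell-1}W$ of weight at most $\ell-2$. Let $z\in Z_{\ell-1}(W)$. By \eqref{onX} the component of $z(x_j)$ in the line $\Lambda^{\ell-1}E'$ is annihilated by $\iota_{x_j}$. As $x_j$ is a nonzero functional on $E'$, this component is zero. Hence $z(v)=\sum\lambda_jz(x_j)$ lies in $H$, and
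\begin{equation}\label{inH}
F_\ell(v)\subset\operatorname{im}\rho_{\ell-1}\subset H .
\end{equation}
This part of the argument needs no assumption on $m$.

For the opposite inclusion we repeat the induction of Proposition \ref{surjective} for $i=\ell-1$ and weights $a\le\ell-2$. All it requires is one free index for each product $f_C\wedge\beta$. The basis $f_k$ may be taken dual to any $\ell-1$ of the points, and this choice may depend on $\beta$. If $\beta$ has a factor in some $U_k$ with $k\ge1$, we omit the point $x_k$. Then at most $a+b-1=\ell-2$ of the remaining $\ell-1$ indices fail to be free. If $\beta$ has no such factor, at most $a\le\ell-2$ indices fail to be free. In both cases a free index exists.
\end{proof}

\begin{cor}\label{index}
Let $v$ be as in Theorem \ref{values}, with $\ell\ge3$. If $X$ satisfies $N_{2,2\ell-3}$, then $\pi_vX$ satisfies $N_{2,\ell-3}$ but not $N_{2,\ell-2}$. If $X$ satisfies $N_{2,2\ell-2}$, then step $\ell-2$ of the resolution of $\pi_vX$ has exactly one nonlinear generator, and its degree is $\ell$.
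\end{cor}

\begin{proof}
Property $N_{2,\ell-3}$ is Theorem \ref{secantcenter} with $c=1$. By Lemma \ref{cokernel} the nonlinear generators in step $\ell-2$ have degree $\ell$ and are counted by $\coker\rho_{\ell-1}$. This space is nonzero by \eqref{inH}. Under $N_{2,2\ell-2}$ it is one-dimensional by Theorem \ref{values}.
\end{proof}

In the second case the dual of this one-dimensional space is the line in $\Lambda^{\ell-1}(V^*/\CC v)$ spanned by the Pl\"ucker vector of $\langle x_1,\dots,x_\ell\rangle/\CC v$. So the first nonlinear syzygy determines the secant plane.

\begin{example}
An elliptic normal curve of degree $2p+6$ in $\PP^{2p+5}$ satisfies $N_{2,2p+3}$ by \cite{Green}. A general point of $\PP^{2p+5}$ is a uniform combination of $p+3$ tangentially independent points of the curve. By Corollary \ref{index} the general projection satisfies $N_{2,p}$ and fails $N_{2,p+1}$; compare \cite{HanPark}. So for $c=1$ the conclusion of Theorem \ref{general} is best possible for every $p$.
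\end{example}

Finally we return to individual syzygies. The syzygy ideal $I(s)$ of $s\in F_p$ is generated by the quadrics $\iota_{y_1}\cdots\iota_{y_{p-1}}s$ with $y_k\in V^*$. The following count uses the exterior algebra structure of the linear strand, in the manner of \cite{EPSW}.

\begin{thm}
Suppose $X$ satisfies $N_{2,m}$ with $m\le\codim X$. If $1\le p\le m$ and
\[
\binom{m-1}{p-1}\ge\dim(I_X)_2,
\]
then a general $s\in F_p$ has $I(s)=I_X$. In particular $\Syz(s)=X$ as schemes.
\end{thm}

\begin{proof}
For $1\le i<m$ the differential $F_{i+1}\otimes S\to F_i\otimes S$ of the minimal resolution is given by the contractions $\iota_y\colon F_{i+1}\to F_i$. Suppose a nonzero functional $\psi$ on $F_i$ satisfied $\psi\iota_y=0$ for all $y$. Then it would be a cocycle of the dual complex. Since $\Ext^i_S(R,S)=0$ for $i<\codim X$, it would be a coboundary, which contradicts minimality.

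Hence for every nonzero functional $\phi$ on $F_1=(I_X)_2$ there are $y_1,\dots,y_{m-1}$ with $\phi\,\iota_{y_1}\cdots\iota_{y_{m-1}}\ne0$. Consider the functionals on $F_p$ obtained by composing $\phi$ with $p-1$ of these contractions. They are linearly independent: composing a relation among them with the contractions missing from one of its terms kills all the other terms.

So the $s\in F_p$ with $I(s)_2\subset\ker\phi$ form a subspace of codimension at least $\binom{m-1}{p-1}$. As $\phi$ varies in a projective space of dimension $\dim(I_X)_2-1$, these subspaces sweep out a proper closed subset of $F_p$.
\end{proof}

\end{document}
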